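\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Homogenization for Hypoelliptic Diffusions\\ in Gaussian Velocity Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Langevin particle carried by a time-dependent Gaussian velocity field in $\R^n$ whose covariance is $O(|t|^{-a})$, uniformly in space. For every $a>1$ we prove that the centered and diffusively rescaled position converges to a nondegenerate Brownian motion, at an algebraic rate in Wasserstein distance. This can fail for $a=1$. If the covariance also decays in space, at any algebraic rate, then convergence holds for almost every realization of the field. The field may be compressible and arbitrarily strong, and it need be neither Markovian nor strongly mixing.
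\end{abstract}

\section{Introduction}

The motion of a small heavy particle in a fluid is modelled by the Langevin equation
\begin{equation}\label{e:lang}
\tau\ddot x(t)=v(x(t),t)-\dot x(t)+\sigma\dot\beta(t)\;,\qquad x(t)\in\R^n\;.
\end{equation}
Here $\tau,\sigma>0$, $\beta$ is a standard Brownian motion and $v$ is the fluid velocity. Hairer and Pavliotis \cite{HP} proved an invariance principle with a rate for \eqref{e:lang} when $v$ is steady and periodic. They asked whether such a theorem holds for random drifts $v(x,t)$, and under which conditions.

The standard random drifts are Gaussian, and for them there is a natural guess. Taylor \cite{Tay} observed that a particle spreads diffusively if the autocorrelation of its own velocity is integrable. One would like it to be enough that the autocorrelation of the \emph{field} is integrable in time. The difficulty is that the field decides where the particle samples it.

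For passive tracers ($\tau=0$) in incompressible flows, the field seen from the particle is stationary, and much is known \cite{CX,LOY,KO,KLO}. An explicit invariant measure is also available when $v$ is a steady gradient \cite{PV}. It is lost for general compressible flows, and for $\tau>0$ it is lost even in incompressible ones. The results known to us in this situation use additional structure. They concern tracers in fields with a finite range of dependence in time \cite{KK}, or periodic Markovian fields, for tracers \cite{KPS} and for inertial particles \cite{PSZ}. For the related problem of random walks in dynamic environments, central limit theorems have been obtained under uniform mixing \cite{RV,BV}, for weak coupling \cite{BK,ABF}, and under a random Markov property \cite{ABBT}. In one dimension a law of large numbers holds under polynomial decoupling \cite{BHT}.

Our aim is to confirm the guess on the scale of power laws: a bound $O(|t|^{-a})$ with $a>1$ on the two-point function implies homogenization, in every dimension. This hypothesis does not make distant parts of the field nearly independent. For instance, it allows random dispersive waves in $\R^3$, whose past determines their future.

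The proof never conditions on the past of the field, only on the past of the particle. The particle makes a noisy linear measurement of the field along its path, so the conditional law of the field remains Gaussian, as in the theory of conditionally Gaussian filtering \cite{LS}. What it has learnt about the field $t$ time units ahead has size $t^{1/2-a}$, whichever path it took. This is square integrable exactly when $a>1$, and Girsanov's theorem then compares the whole future of the particle with that of a particle in a fresh field. A coupling argument, in the spirit of \cite{Hai}, turns the comparison into a loss of memory at rate $t^{-c}$. The exponent $c$ is small, so correlations cannot simply be summed. The decisive point is that the estimate holds in every $L^q$ with the \emph{same} exponent. This is enough to close a recursion for the moments of the displacement.

Section~\ref{s:res} states the results. Section~\ref{s:prelim} contains the estimates on the conditioned field and the loss of memory. The annealed and quenched theorems are proved in Sections~\ref{s:ann} and~\ref{s:que}, and Section~\ref{s:concl} lists some open questions.

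\section{Notation and Results}\label{s:res}

We take
\[
v(x,t)=v_0(x)+u(x,t)\;,
\]
where $v_0$ is smooth and periodic, and $u$ is a centered $\R^n$-valued Gaussian field, stationary in $(x,t)$ and independent of $\beta$. Its covariance is $R(x,t)=\E\,u(x,t)\otimes u(0,0)$. We assume that all derivatives of $R$ in $x$ exist and are continuous on $\R^{n+1}$, and that
\begin{equation}\label{e:time}
|R(x,t)|\le C(1+|t|)^{-a}\qquad\text{for some }a>1\;.
\end{equation}
We choose a measurable version of $u$ that is smooth in $x$. It grows at most logarithmically (Lemma~\ref{l:select}), so \eqref{e:lang} has a unique global solution.

Write $y=\dot x$ and $z=(x,y)$. Let $\bar z$ be $z$ with the position reduced modulo the period lattice of $v_0$, and let $\theta_t\bar z=\bar z(t+\cdot)$ be its entire path after time $t$. We denote by $\PP$ the joint law of field and particle, by $\|\cdot\|_q$ the $L^q$ norm, and by $W_p$ the $p$-Wasserstein distance on $C([0,1],\R^n)$ with the supremum norm.

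\begin{theorem}\label{t:ann}
Assume \eqref{e:time} and fix a deterministic initial condition. There are $\alpha>0$ and a stationary law $\PP_*$ for $\bar z$, the latter independent of the initial condition, with the following properties.
\begin{enumerate}
\item[(i)] One has $\|\PP(\theta_t\bar z\in\cdot)-\PP_*\|_\TV\le Ct^{-\alpha}$.
\item[(ii)] With $\bar v=\E_*y(0)$, the limit
\[
\KK^2=\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_0^T\E_*\,(y(s)-\bar v)\otimes(y(t)-\bar v)\,ds\,dt
\]
exists and is strictly positive definite.
\item[(iii)] Let $\mu_\eps$ be the law of $x^\eps(t)=\eps x(\eps^{-2}t)-\eps^{-1}\bar vt$, and let $\mu$ be the law of Brownian motion with covariance $\KK^2$. Then, for all $p\ge1$ and $\eps\in(0,1)$,
\[
W_p(\mu_\eps,\mu)\le C_p\,\eps^{\alpha/p}\;.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:que}
Assume in addition that
\begin{equation}\label{e:space}
|R(x,t)|\le C(1+|x|)^{-b}\qquad\text{for some }b>0\;.
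\end{equation}
Then, for almost every realization of $u$, the law of $x^\eps$ given $u$ converges weakly to $\mu$.
\end{theorem}

\begin{remark}
The exponent in \eqref{e:time} is optimal. Take $n=2$ and the incompressible flow $v=(0,w(x_1,t))$, where $w$ has covariance $(1+x_1^2+t^2)^{-1/2}$. For a particle starting at rest at the origin,
\[
x_2(t)+\tau y_2(t)=\int_0^tw(x_1(s),s)\,ds+\sigma\beta_2(t)\;.
\]
The process $x_1$ is diffusive and independent of $w$. Given $x_1$, the right hand side is therefore Gaussian, and its variance divided by $2t\log t$ tends to $1$ in probability. Some decay in space is needed in Theorem~\ref{t:que}, as one sees from $u=u(t)$.
\end{remark}

\begin{remark}
Let $S$ be a smooth compactly supported function with values in the nonnegative symmetric matrices. The Markovian fields with
\[
R(x,t)=\int\cos(k\cdot x)\,e^{-\omega(k)|t|}S(k)\,dk\;,\qquad\omega\ge0\;,
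\]
satisfy \eqref{e:time} if $\int\omega^{-a}|S|<\infty$, so no spectral gap is needed. The random waves with
\[
R(x,t)=\int\cos\bigl(k\cdot x-\omega(k)t\bigr)S(k)\,dk
\]
satisfy $|R|\le C(1+|x|+|t|)^{-n/2}$ by stationary phase, if $\omega$ is smooth with nondegenerate Hessian on the support of $S$. Both theorems apply to them for $n\ge3$. These fields are analytic, hence determined by their values on any open set.
\end{remark}

\begin{remark}
The proofs also apply to the passive tracer $\dot x=v(x,t)+\sigma\dot\beta$. One omits $y$ from the state, uses displacements over unit times in its place, and takes $\varphi$ in Section~\ref{s:fresh} to be affine.
\end{remark}

\section{Preliminary Estimates}\label{s:prelim}

By rescaling space and time we may take $\tau=\sigma=1$. All $x$-derivatives of $R$ are bounded. By interpolation, and after decreasing $a$ slightly, \eqref{e:time} therefore holds for $\partial_x^\nu R$ with $|\nu|\le n$.

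For later use we allow one or two particles in this section. They move in the same field and have independent noises. The second one may be removed at a deterministic time. Symbols such as $x$ and $y$ refer to all particles present, unless stated otherwise. The initial condition may be random, provided it is independent of the field and the noises and satisfies $\E\exp(c_0|y(0)|^2)\le C_0$. We call such an initial condition \emph{admissible}. Let $\G_s$ be generated by the particle paths up to time $s$, and let it be trivial for $s<0$.

Constants may depend on $c_0$ and $C_0$, but not on $s$ or on the initial positions. \emph{The exponents denoted by $c$ never depend on the order $q$ of a moment.}

\subsection{The field conditioned on the path}

We say that a random smooth function $f$ on $\R^n$ has \emph{size $\varsigma$ given} a $\sigma$-algebra $\A$ if
\[
\E\bigl[e^{\lambda\partial^\nu f_i(x)}\bigm|\A\bigr]\le e^{\lambda^2\varsigma^2}
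\qquad\text{for all }\lambda\in\R,\ x\in\R^n,\ |\nu|\le n\text{ and all }i\;.
\]

\begin{lemma}\label{l:filter}
Given $\G_s$, the field $u$ is Gaussian. Write $h_s$ for its mean and $R-\Gamma_s$ for its covariance. Then $\Gamma_s$ is nonnegative definite. For $t\ge s\ge s'\ge0$ and $|\nu|\le n$, the variance that $\Gamma_s$ assigns to $\partial^\nu u_i(x,t)$ is at most $C(1+t-s)^{1-2a}$. Moreover $(h_s-h_{s'})(\cdot,t)$ has size $C(1+t-s)^{1/2-a}$ given $\G_{s'}$.
\end{lemma}

\begin{proof}
Given the initial condition, observing the path is equivalent to observing
\[
dY=dy+y\,dt-v_0(x)\,dt=u(x(t),t)\,dt+d\beta\;.
\]
Take as reference the law under which $Y$ is a Brownian motion independent of $u$. By Girsanov's theorem the joint law of $u$ and $Y|_{[0,s]}$ has density
\begin{equation}\label{e:dens}
Z(u,Y)=\exp\Bigl(\int_0^su(x(t),t)\cdot dY(t)-\frac12\int_0^s|u(x(t),t)|^2dt\Bigr)\;.
\end{equation}
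The first term is an It\^o integral with values in the Gaussian Hilbert space $\mathcal H$ of $u$. For almost every $Y$, the exponent is thus linear plus quadratic in $u$, and the conditional law is Gaussian.

Freeze the path and define $J_s:\mathcal H\to L^2([0,s])$ by $(J_s\xi)(t)=\E[\xi\,u(x,t)]|_{x=x(t)}$. The conditional covariance is
\begin{equation}\label{e:A}
(1+J_s^*J_s)^{-1}=1-J_s^*A_s^{-1}J_s\;,\qquad A_s=1+J_sJ_s^*\;.
\end{equation}
Here $J_sJ_s^*$ has kernel $R(x(t)-x(t'),t-t')$, with one block for each pair of particles. Since $A_s\ge1$, we have $0\le\Gamma_s(\xi,\xi)\le\|J_s\xi\|^2$. For $\xi=\partial^\nu u_i(x,t)$ this is at most $C\int_0^s(1+t-t')^{-2a}dt'$, which gives the variance bound.

Finally, $\exp(\lambda\E[\xi|\G_s]-\lambda^2\Gamma_s(\xi,\xi)/2)$ is a constant multiple of $\E[e^{\lambda\xi}|\G_s]$. It is therefore a martingale in $s$, and the last claim follows from the variance bound.
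\end{proof}

The next lemma lets us evaluate such functions at points that depend on them.

\begin{lemma}\label{l:select}
Let $f$ have size $\varsigma$ given $\A$, and let $x_0$ be $\A$-measurable. There is a random variable $W\ge1$ with $\E[W|\A]\le C$ such that
\[
|f(x)|^2\le C\varsigma^2\log\bigl(W(2+|x-x_0|)\bigr)\qquad\text{for all }x\in\R^n\;.
\]
\end{lemma}

\begin{proof}
For $k\in\mathbb Z^n$ let $S_k$ be the supremum of $|f|^2/\varsigma^2$ on $x_0+k+[0,1]^n$. Sobolev's embedding and Jensen's inequality give $\E[e^{cS_k}|\A]\le C$. Take $W=\sum_k(1+|k|)^{-n-1}e^{cS_k}$.
\end{proof}

Fix $\eta\in(0,(a-1)/4]$, small enough for \eqref{e:CT} below. Let $s_j=\max(s+1-2^j,0)$, so that $h_s=\sum_{j\ge0}(h_{s_j}-h_{s_{j+1}})$. At time $t\ge s$ the $j$th term has size $C(t-s+2^j)^{1/2-a}$ given $\G_{s_{j+1}}$. We apply Lemma~\ref{l:select} to it, centered at the position $x(s_{j+1})$ of a chosen particle, and use the Cauchy--Schwarz inequality. For all $\xi\in\R^n$ we obtain
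\begin{equation}\label{e:h}
|h_s(\xi,t)|^2\le\frac{C}{(1+t-s)^{1+4\eta}}\sum_{j\ge0}2^{-\eta j}\log(W_jN_j)\;,\qquad
N_j=2+\frac{|\xi-x(s_{j+1})|}{t-s+2^j}\;,
\end{equation}
where $W_j=W_j(s,t)$ satisfies $\E[W_j|\G_{s_{j+1}}]\le C$.

\subsection{Estimates on the particle velocity}

We need to record which part of the past a large value can be blamed on. Say that $V\ge1$ has \emph{age $r$ at time $s$} if $\|\E[V|\G_{s-r}]\|_q\le C_q$ for every $q<\infty$. Say that $X\ge0$ is \emph{controlled at time $s$} if
\[
X\le\int\log V_i\;m(di)\;,
\]
where $V_i$ has age $r_i$, uniformly in $i$, and $m$ is a deterministic measure with $m\{r_i\ge r\}\le C(1+r)^{-c}$ for all $r\ge0$.

\begin{lemma}\label{l:control}
If $X$ is controlled at time $s$, there is $\kappa>0$ with the following property. For every $q<\infty$ there is $t_q$ such that $\|\E[e^{\kappa X}|\G_{s-t_q}]\|_q\le C_q$.
\end{lemma}

\begin{proof}
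Choose $\kappa$ so that $2\kappa m$ has total mass at most $1$. Then choose $t_q$ with $2\kappa q\,m\{r_i>t_q\}\le1$. Split the integral into the part $X'$ with $r_i\le t_q$ and the rest $X''$. Jensen's inequality gives
\[
e^{2\kappa X'}\le1+2\kappa\int_{r_i\le t_q}V_i\,dm\;,\qquad
e^{2\kappa qX''}\le1+2\kappa q\int_{r_i>t_q}V_i\,dm\;.
\]
Hence the conditional expectations of $e^{2\kappa X'}$ and $e^{2\kappa X''}$ given $\G_{s-t_q}$ are both bounded in $L^q$. Their sum dominates that of $e^{\kappa X}$.
\end{proof}

\begin{lemma}\label{l:vel}
One has $\sup_s\|y(s)\|_q\le C_q$ for all $q<\infty$, and $|y(s)|^2$ is controlled at time $s$.
\end{lemma}

\begin{proof}
We use
\begin{equation}\label{e:duh}
y(s)=e^{-s}y(0)+\int_0^se^{t-s}v(x(t),t)\,dt+\int_0^se^{t-s}d\beta(t)\;.
\end{equation}
The quantity $m_q=\sup_{s\le T}\|y(s)\|_q$ is finite, by Lemma~\ref{l:select} applied to $u(\cdot,t)$ and Gronwall's lemma. Given $\G_t$, the vector $(u-h_t)(x(t),t)$ is centered Gaussian with bounded variance. In \eqref{e:h} with $s=t\le T$ and $\xi=x(t)$ we have $\|N_j\|_q\le2+2m_q$. Hence
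\[
m_q\le C_q+C_q\sqrt{\log(2+m_q)}\;,
\]
which bounds $m_q$ independently of $T$.

Now $N_j$ has bounded moments, so $\sqrt{W_j}N_j$ has age $2^{j+1}$ by the conditional Cauchy--Schwarz inequality. Thus $|v(x(t),t)|^2$ is controlled at time $t$. Viewed from time $s$ its ages increase by $s-t$, and the weight $e^{t-s}$ in \eqref{e:duh} compensates for this. The same holds for the stochastic integral, once it is cut into unit intervals. Finally, $\exp(c_0|y(0)|^2)$ has age $s+1$ and carries weight $Ce^{-2s}$.
\end{proof}

\subsection{Comparison with a fresh field}\label{s:fresh}

Fix $s\ge0$. Given $\G_s$, let $g$ be a centered Gaussian field with covariance $\Gamma_s$, independent of everything else, and set
\[
\tilde v=v-h_s+g\;.
\]
Then $\tilde v$ has the law of $v$ and is independent of $\G_s$.

Let $\tilde z$ be $\G_s$-measurable with $|\tilde z-z(s)|\le C+|y(s)|$. Let $\varphi$ be the $C^1$ function that is cubic on $[s,s+1]$, vanishes afterwards, and satisfies $(\varphi,\dot\varphi)(s)=z(s)-\tilde z$. We define two laws $P$ and $Q$, which agree on $\G_s\vee\sigma(u,g)$, by continuing the path in two ways.
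\begin{itemize}
\item Under $P$ the path goes on solving \eqref{e:lang}. Thus $P$ extends $\PP$.
\item Under $Q$ the path $x-\varphi$ solves \eqref{e:lang} with field $\tilde v$, starting from $\tilde z$ at time $s$.
\end{itemize}
By Lemmas~\ref{l:control} and~\ref{l:vel}, $\tilde z$ is an admissible initial condition for $\tilde v$. The two drifts differ by
\[
\delta(t)=v(x(t),t)-\tilde v(x(t)-\varphi(t),t)-\ddot\varphi(t)-\dot\varphi(t)\;.
\]
Put $\CC=\int_s^\infty(1+t-s)^{2\eta}|\delta(t)|^2dt$.

\begin{proposition}\label{p:fresh}
The laws $P$ and $Q$ are equivalent. Let $L=\log(dP/dQ)$. There is $\kappa\in(0,1]$ such that, for every $q<\infty$ and a suitable $t_q$,
\begin{equation}\label{e:renyi}
\|\CC\|_q+\bigl\|E[e^{\kappa|L|}\,|\,\G_{s-t_q}]\bigr\|_q\le C_q
\end{equation}
under both $P$ and $Q$.
\end{proposition}

\begin{proof}
Under both laws, Lemma~\ref{l:vel} gives $\|x(t)-x(s)\|_q\le C_q(1+t-s)$. For $t\ge s+1$ we have $\delta(t)=(h_s-g)(x(t),t)$. We bound $h_s$ by \eqref{e:h}, in which $N_j$ again has bounded moments. We bound $g(\cdot,t)$, which has size $C(1+t-s)^{1/2-a}$ given $\G_s$, by Lemma~\ref{l:select}. On $[s,s+1]$ there are further terms. One is $u-h_s$, of size $C$ given $\G_s$, and the others are bounded by $C(1+|y(s)|)$. Since $(1+t-s)^{-1-2\eta}$ is integrable, $\CC$ is controlled at time $s$ under both laws.

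In particular $\int_s^\infty|\delta|^2<\infty$ almost surely under both laws, so they are equivalent by Girsanov's theorem. Under either law $L=\int\delta\cdot d\beta\pm\frac12\int|\delta|^2$, with $\beta$ the respective driving noise. The exponential supermartingale inequality and Cauchy--Schwarz give
\[
E[e^{\kappa|L|}|\G_{s-t_q}]\le2E[e^{3\kappa\CC}|\G_{s-t_q}]^{1/2}\qquad\text{for }\kappa\le1\;.
\]
Lemma~\ref{l:control} concludes the proof.
\end{proof}

Set $\gamma=1+1/\kappa\ge2$. For $F\ge0$ and $\A\subset\G_s$, H\"older's inequality yields
\begin{equation}\label{e:holder}
E_P[F|\A]\le E_Q[F^\gamma|\A]^{1/\gamma}\,E_P[e^{\kappa|L|}|\A]\;,\qquad
E_QF\le C(E_PF^\gamma)^{1/\gamma}\;.
\end{equation}

We show next that almost all of the discrepancy between the two path laws arises soon after time $s$.

\begin{lemma}\label{l:markov}
Take $\tilde z=z(s)$. For $\ell\ge1$ let $\EE_{s,\ell}$ be the total variation distance between the conditional laws of the whole path given $\G_{s+\ell}$ under $P$ and under $Q$. Then
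\[
\bigl\|\E[\EE_{s,\ell}\,|\,\G_{s-t_q}]\bigr\|_q\le C_q\ell^{-c}\;.
\]
\end{lemma}

\begin{proof}
Condition on $\G_s$ and $g$. Under $P$ this has the same effect on the path as conditioning on $\G_s$ alone. The fields driving the path under $P$ and $Q$ are now Gaussian with the same covariance $R-\Gamma_s$. Along the path their means differ by $\delta$.

Let $B_T$ be the identity on $L^2([s,T])$ plus the integral operator whose kernel is $R-\Gamma_s$ evaluated along the path. By the innovations theorem \cite[Ch.~7]{LS}, $Y$ is under either law a Brownian motion with a drift, namely the conditional mean of the field at the particle. By the Gaussian conditioning formula the two drifts differ by $\hat\delta(t)=(B_t^{-1}\delta)(t)$. Moreover
\begin{equation}\label{e:innov}
\int_s^T|\hat\delta(t)|^2dt=\langle\delta,B_T^{-1}\delta\rangle\;.
\end{equation}
Indeed, if the path is frozen, both sides are twice the relative entropy between two Gaussian observations with covariance $B_T$ whose means differ by $\delta$.

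The right hand side of \eqref{e:innov} is the maximum of $2\langle f,\delta\rangle-\langle f,B_Tf\rangle$, attained at $f=B_T^{-1}\delta$. Use the restriction of this $f$ to $[s,s+\ell]$ as a test function for $B_{s+\ell}$. Since $\|B_T\|\le\|A_T\|\le C$ by \eqref{e:time}, we get
\begin{equation}\label{e:tail}
\int_{s+\ell}^T|\hat\delta|^2\le C\int_{s+\ell}^T|B_T^{-1}\delta|^2\;.
\end{equation}
By \eqref{e:A}, $B_T$ is a Schur complement of $A_T$. Hence $B_T^{-1}$ is the block of $A_T^{-1}$ corresponding to $[s,T]$.

We estimate this inverse by the method of Combes and Thomas \cite{CT}. Let $w$ be multiplication by $(1+(t-s)_+)^\eta$. By Schur's test, for every path,
\begin{equation}\label{e:CT}
\|wA_Tw^{-1}-A_T\|\le C\int_0^\infty(1+t)^{-a}\bigl((1+t)^\eta-1\bigr)dt\le\frac12\;,
\end{equation}
if $\eta$ was chosen small enough. Since $A_T\ge1$, it follows that $\|wA_T^{-1}w^{-1}\|\le2$. So \eqref{e:tail} is at most $C\ell^{-2\eta}\CC$, uniformly in $T$.

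Girsanov's formula for the relative entropy, Pinsker's inequality, and convexity to remove the conditioning on $g$, now give
\[
\EE_{s,\ell}^2\le C\ell^{-2\eta}E_Q[\CC|\G_{s+\ell}]\;.
\]
As $\EE_{s,\ell}$ is bounded, the claim follows from \eqref{e:holder} and \eqref{e:renyi}, with $c=2\eta/\gamma$ and $t_q$ enlarged if necessary.
\end{proof}

\subsection{Loss of memory}

From here on $z=(x,y)$ denotes the first particle only. The $\sigma$-algebra $\G_s$ may still include the path of a second one.

\begin{proposition}\label{p:mix}
There is a stationary law $\PP_*$, independent of the initial condition, such that
\[
\Theta_{s,t}=\|\PP(\theta_{s+t}\bar z\in\cdot\,|\,\G_s)-\PP_*\|_\TV
\]
satisfies $\|\Theta_{s,t}\|_q\le C_qt^{-c}$ for all $s\ge0$, $t\ge1$ and $q<\infty$.
\end{proposition}

\begin{proof}
Remove the second particle, if any, at time $s$. We compare this system with an auxiliary one, whose quantities carry a hat. It consists of one particle started at rest at the origin, run independently up to an arbitrary time $\hat s$. In this proof we count time from $s$ and from $\hat s$ respectively. Let $\A$ be generated by the two initial histories.

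We may assume that $t$ is large, depending on $q$. Let $\ell=\sqrt t$ and $r_j=t_q+j(\ell+1)$ for $0\le j\le m$, where $m$ is a small power of $t$, so that $r_m\le t$. We couple the two paths one interval $[r_j,r_{j+1}]$ at a time. Each is continued according to its conditional law given its own history. We do so in a way that maximizes the probability that the reduced paths $\bar z$ agree on $[r_j+1,r_{j+1}]$, and we call this event a success.

Apply Proposition~\ref{p:fresh} at time $r_j$, with $\tilde z$ at rest at a lattice point nearest to the particle. Under $Q$, the reduced path after time $r_j+1$ is independent of the history, and its law $\pi$ is the same in all cases. The true conditional law thus has a density $H_j$ with respect to $\pi$. By Jensen's inequality and \eqref{e:renyi}, $K_j=\int H_j^{-\kappa}d\pi$ satisfies $\|\E[K_j|\A]\|_q\le C_q$. The same is true of $\hat K_j$.

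If $K_j+\hat K_j\le\Lambda$, then both densities are at least $(2\Lambda)^{-1/\kappa}$ on a set of $\pi$-measure at least $1/2$. The attempt then succeeds with probability at least $c\Lambda^{-1/\kappa}$. Distinguish whether or not this condition holds for half of the indices $j<m$. The conditional probability given $\A$ of no success is then at most
\[
\exp(-cm\Lambda^{-1/\kappa})+\frac2{m\Lambda}\sum_{j<m}\E[K_j+\hat K_j|\A]\;.
\]
With $\Lambda=m^{\kappa/2}$, its $L^q$ norm is at most $C_qm^{-\kappa/2}$.

In Lemma~\ref{l:markov}, the conditional law under $Q$ of the future reduced path is a fixed function of the reduced path over the last $\ell$ time units. After a success at step $j$, the two conditional laws of the future therefore differ by at most $\EE_{r_j+1,\ell}+\hat\EE_{r_j+1,\ell}$. Stop at the first success, and then average over the initial history of the auxiliary system. This gives
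\[
\Bigl\|\,\bigl\|\PP(\theta_{s+t}\bar z\in\cdot|\G_s)-\hat\PP(\theta_{\hat s+t}\bar z\in\cdot)\bigr\|_\TV\Bigr\|_q\le C_q\bigl(m^{-\kappa/2}+m\ell^{-c}\bigr)\;.
\]
For a suitable choice of the power defining $m$, the right hand side is at most $C_qt^{-c}$, uniformly in $\hat s$. In particular $\hat\PP(\theta_t\bar z\in\cdot)$ is Cauchy in total variation. Its limit $\PP_*$ is stationary, and it remains to let $\hat s\to\infty$.
\end{proof}

We extend $\PP_*$ to paths indexed by $\R$.

\begin{corollary}\label{c:rho}
Under $\PP_*$, the correlation between any square integrable functions of $\bar z|_{(-\infty,0]}$ and of $\bar z|_{[t,\infty)}$ is at most $Ct^{-c}$.
\end{corollary}

\begin{proof}
Consider $\Pi F=\E[F|\G_s]-\E F$ on functions of $\theta_{s+t}\bar z$. Its norm is at most $Ct^{-c}$ from $L^\infty$ to $L^1$, and at most $2$ from $L^1$ to $L^1$.

Use Proposition~\ref{p:fresh} at time $s+t-1$, with $\tilde z$ at rest at a lattice point. Then $F$ is independent of $\G_s$ under $Q$. The two inequalities \eqref{e:holder} show that, for large $t$, $\Pi$ is uniformly bounded from $L^{\gamma^2}$ to $L^{2\gamma^2}$.

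The point $(\frac12,\frac12)$ is a convex combination of $(0,1)$, $(1,1)$ and $(\gamma^{-2},\frac12\gamma^{-2})$, with positive weight on $(0,1)$. By the Riesz--Thorin theorem, $\Pi$ has norm at most $Ct^{-c}$ on $L^2$. Let $s\to\infty$, first for bounded functions that depend on a bounded part of the past, and conclude by density.
\end{proof}

\section{Proof of Theorem \ref{t:ann}}\label{s:ann}

Part (i) is contained in Proposition~\ref{p:mix}. Set $X_{s,t}=x(s+t)-x(s)-\bar vt$. In the first two steps $\G_s$ may include a second particle.

\medskip\noindent\emph{Step 1: moments.} For $q\ge4$ and $t\ge1$ put
\[
\phi_q(t)=\sup_s\Bigl\|\sup_{r\le t}|X_{s,r}|\Bigr\|_q\;,\qquad
e_q(t)=\sup_s\bigl\|\E[X_{s,t}|\G_s]\bigr\|_q\;.
\]
Lemma~\ref{l:vel} gives $\phi_q(t)\le C_qt$. We shall use the inequality
\begin{equation}\label{e:CS}
\Bigl|\int F\,d\pi-\int F\,d\pi'\Bigr|^2\le C\|\pi-\pi'\|_\TV\int|F|^2\,d(\pi+\pi')\;.
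\end{equation}
Let $F$ be $X_{s,t}$ with its first $t^{1/4}$ time units omitted. Under $\PP_*$ it is centered, and its $L^2$ norm is at most $\phi_q(t)$ by Fatou's lemma. Because the exponent in Proposition~\ref{p:mix} does not depend on $q$, we have $\Theta_{s,t^{1/4}}\le t^{-2c}$ outside an event whose probability decays faster than any power of $t$. On that event we use the bound $\phi_{2q}(t)\le C_qt$. Thus \eqref{e:CS} gives
\begin{equation}\label{e:rec1}
e_q(t)\le C_qt^{1/4}+C_qt^{-c}\phi_q(t)\;.
\end{equation}

For an inequality in the other direction we use the dyadic argument of \cite{PUW}. Let $B\ge1$, $J=2^m$ and $T=JB$. Define
\[
d_i=\E[X_{s+iB,B}|\G_{s+iB}]\;,\qquad M_j=\sum_{i<j}(X_{s+iB,B}-d_i)\;,
\]
so that $M$ is a martingale. The sum $d_{2i}+d_{2i+1}$ equals the analogue of $d_i$ for blocks of length $2B$, plus a martingale difference of $L^q$ norm at most $2e_q(B)$. Also $\|\max_i|d_i|\|_q\le\sqrt J\,e_q(B)$. Burkholder's inequality and induction on $m$ give
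\begin{equation}\label{e:dyadic}
\Bigl\|\max_{j\le J}|X_{s,jB}-M_j|\Bigr\|_q\le C_q\sqrt T\sum_{k=0}^m\frac{e_q(2^kB)}{\sqrt{2^kB}}\;.
\end{equation}
Take $B=1$, apply Burkholder's inequality to $M$, and insert \eqref{e:rec1}. The numbers $a_m=2^{-m/2}\phi_q(2^m)$ then satisfy
\[
a_m\le C_q+C_q\sum_{k\le m}2^{-ck}a_k\;.
\]
For large $m$ the term $k=m$ can be absorbed on the left. By the discrete Gronwall lemma the $a_m$ are bounded. Hence
\begin{equation}\label{e:mom}
\phi_q(t)\le C_q\sqrt t\;,\qquad e_q(t)\le C_qt^{1/2-c}\;.
\end{equation}
Let $M(t)$ be the linear interpolation of $M(jB)=M_j$. Returning to \eqref{e:dyadic} with general $B$, we find
\begin{equation}\label{e:mart}
\Bigl\|\sup_{t\le T}|X_{s,t}-M(t)|\Bigr\|_q\le C_q\sqrt T\,\bigl(B^{-c}+J^{-1/4}\bigr)\;.
\end{equation}

\medskip\noindent\emph{Step 2: the covariance.} Let $\Sigma_t=\E_*X_{0,t}\otimes X_{0,t}$. Letting $s\to\infty$ in the bound on $\E X_{s,t}\otimes X_{s+t,t'}$ provided by \eqref{e:mom}, we obtain
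\[
|\Sigma_{t+t'}-\Sigma_t-\Sigma_{t'}|\le C(t+t')^{1-c}\;,\qquad t,t'\ge1\;.
\]
This approximate additivity implies that $\KK^2=\lim\Sigma_t/t$ exists and that $\Sigma_t=t\KK^2+O(t^{1-c})$. Applying \eqref{e:CS} to $F\otimes F$, with $F$ as in Step 1, gives
\begin{equation}\label{e:cov}
\bigl\|\E[X_{s,t}\otimes X_{s,t}|\G_s]-t\KK^2\bigr\|_q\le C_qt^{1-c}\;.
\end{equation}

\medskip\noindent\emph{Step 3: nondegeneracy.} Suppose that $e\cdot\KK^2e=0$ for a unit vector $e$, and let $S_T=(e\cdot\Sigma_Te)^{1/2}$. Up to an error $Ct$ in $L^2$, the displacement over time $2T$ is the sum of two displacements over time $T$ that are separated by a gap $t$. Corollary~\ref{c:rho} with $t=\sqrt{S_T}$ gives
\[
S_{2T}\ge\sqrt2\,S_T\,(1-CS_T^{-c})\;.
\]
If some $S_T$ were large enough, iteration would give $\liminf_k2^{-k/2}S_{2^kT}>0$, contrary to our assumption. So $S_T$ is bounded.

A stationary sequence whose partial sums are bounded in $L^2$ is an $L^2$ coboundary \cite{Leo}. Thus $e\cdot X_{0,1}=\Phi\circ\theta_1-\Phi$ for a centered $\Phi\in L^2(\PP_*)$. By Corollary~\ref{c:rho}, $\PP_*$ is ergodic under $\theta_1$. Hence $-\Phi$ is the Ces\`aro limit of $e\cdot X_{0,k}$, both as $k\to+\infty$ and as $k\to-\infty$. So $\Phi$ agrees almost surely with a function $\Phi^+$ of the future and with a function $\Phi^-$ of the past.

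Let $Q_*$ be the law under which the past is distributed as under $\PP_*$, while the future is that of a particle started from $\bar z(0)$ in a fresh field. Take $\tilde z=z(s)$ in \eqref{e:holder} and let $s\to\infty$. This gives $Q_*(G)\le C\PP_*(G)^{1/\gamma}$ for events $G$ depending on a bounded part of the past, and then for all events by approximation. In particular $\Phi^-=\Phi^+$ almost surely under $Q_*$.

Under $Q_*$, past and future are independent given $\bar z(0)$. It follows that $\Phi^-=\psi(\bar z(0))$ for some function $\psi$. Therefore
\[
e\cdot\bigl(x(1)-x(0)-\bar v\bigr)=\psi(\bar z(1))-\psi(\bar z(0))
\]
almost surely under $\PP_*$, and hence under $Q_*$. But in a fresh field the law of $z(1)$ given $z(0)$ is equivalent to Lebesgue measure on $\R^{2n}$, by Girsanov's theorem. The right hand side is periodic in $x(1)$ and the left hand side is not. This contradiction proves (ii).

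\medskip\noindent\emph{Step 4: convergence.} We use a crude quantitative form of the martingale invariance principle.

\begin{lemma}\label{l:lind}
Let $J$ be a power of $2$. Let $N$ be the linear interpolation on $[0,1]$ of a martingale started at $0$, with increments $\Delta_0,\dots,\Delta_{J-1}$ and filtration $\mathcal F_i$. Suppose that $\Lambda\ge1$ and
\[
\|\Delta_i\|_4\le\Lambda J^{-1/2}\;,\qquad
\sum_i\E\bigl|\E[\Delta_i\otimes\Delta_i|\mathcal F_i]-\Sigma/J\bigr|\le\varrho\;.
\]
If $f$ is bounded by $1$ and $1$-Lipschitz, then $\E f(N)$ differs by at most $C\Lambda^3(\varrho+1/J)^c$ from its value for Brownian motion with covariance $\Sigma$.
\end{lemma}

\begin{proof}
Let $K$ divide $J$. Replacing both processes by their linear interpolations on the grid $K^{-1}\mathbb Z$ costs $C\Lambda K^{-1/4}$, by Burkholder's inequality. Now $f$ is a function of $K$ vectors. Mollify it at scale $K^{-2}$. This costs $C/K$ and bounds its first three derivatives by $CK^C$. Replace the $\Delta_i$ one at a time, from last to first, by independent Gaussian vectors with covariance $\Sigma/J$. By Taylor's formula the total error is at most $CK^C(\varrho+\Lambda^3J^{-1/2})$. Optimize over $K$.
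\end{proof}

Take $s=0$, $T=\eps^{-2}$ and $B$ of order $\sqrt T$. By \eqref{e:mom} and \eqref{e:cov}, the lemma applies to $\eps M(T\,\cdot)$ with $\Sigma=\KK^2$, $\Lambda\le C$ and $\varrho\le CB^{-c}$. Together with \eqref{e:mart} and Kantorovich duality, this gives a coupling of $\mu_\eps$ and $\mu$ in which the distance, truncated at $1$, has mean at most $C\eps^c$. All moments of the distance are bounded by \eqref{e:mom}. Part (iii) follows from the Cauchy--Schwarz inequality. \qed

\section{Proof of Theorem \ref{t:que}}\label{s:que}

Following \cite{BS}, we show that two particles $z,z'$ in the same field are asymptotically independent. Now $\G_s$ is generated by both paths, and $D=x_1-x_1'$ is the difference of their first coordinates. We first show that distant particles decorrelate.

\begin{lemma}\label{l:cross}
Let $k=3+2/b$. For $t\ge1$ and $q<\infty$,
\[
\bigl\|\mathbf 1_{\{|D(s)|\ge t^k\}}\,\E[X_{s,t}\otimes X'_{s,t}|\G_s]\bigr\|_q\le C_qt^{1-c}\;.
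\]
\end{lemma}

\begin{proof}
Consider first two particles started at time $0$ from fixed points. Let one move in $v_0+u$ and the other in $v_0+\vartheta u+\sqrt{1-\vartheta^2}\,\hat u$, where $\hat u$ is an independent copy of $u$ and $\vartheta\in[0,1]$. The density of the two observations on $[0,t]$ is the average over the fields of a product of two factors \eqref{e:dens}. Gaussian integration by parts gives, for bounded functions $F$ of the two paths,
\[
\frac d{d\vartheta}\E_\vartheta F=\E_\vartheta\Bigl[F\int_0^t\!\!\int_0^t\bigl\langle d\beta(r),R\bigl(x(r)-x'(r'),r-r'\bigr)\,d\beta'(r')\bigr\rangle\Bigr]\;.
\]
Given the fields, the particles are independent, so It\^o's isometry applies to the double integral. The total variation distance between the cases $\vartheta=0$ and $\vartheta=1$ is therefore at most
\begin{equation}\label{e:interp}
\sup_\vartheta\Bigl(\int_0^t\!\!\int_0^t\E_\vartheta\bigl|R\bigl(x(r)-x'(r'),r-r'\bigr)\bigr|^2dr\,dr'\Bigr)^{1/2}\;.
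\end{equation}

Now let $t$ be large, $s'=s+t_q$ and $\ell=t^{1/4}/3$. Form $P$ and $Q$ at time $s'$ without moving the particles. Let $Q^\otimes$ be defined like $Q$, but with an independent fresh field for each particle. In the rest of the proof, expectations are conditional on $\G_s$, and errors are measured in $L^q$ on the event $|D(s)|\ge t^k$.

By \eqref{e:interp}, \eqref{e:space}, Lemma~\ref{l:vel} and Chebyshev's inequality, the path laws of $Q$ and $Q^\otimes$ up to time $s+t$ differ by at most $C_qt(t^{-kb}+t^{1-k})\le C_q/t$.

Let $H$ be the density of $P$ with respect to $Q$ on $\G_{s'+\ell}$. Let $|F|\le1$ depend on the two reduced paths on $[s+t^{1/4},s+t]$. Uniformly in $F$, we have
\begin{align*}
E_PF&=E_Q[HF]+O(\ell^{-c})\;,\\
E_Q[HF]&=E_{Q^\otimes}[(H\wedge\Lambda)F]+O(\Lambda^{-\kappa}+\Lambda/t)\;,\\
E_{Q^\otimes}[(H\wedge\Lambda)F]&=E_{Q^\otimes}[H\wedge\Lambda]\;(\E_*\otimes\E_*)F+O(\Lambda\ell^{-c})\;.
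\end{align*}
The first line is Lemma~\ref{l:markov}. The second uses $E_QH^{1+\kappa}\le E_Pe^{\kappa L}$, \eqref{e:renyi} and the previous paragraph. The third is Proposition~\ref{p:mix} for each of the two independent particles.

The choice $F=1$ shows that $E_{Q^\otimes}[H\wedge\Lambda]$ equals $1$ up to the same errors. Take for $\Lambda$ a small power of $t$. Then the conditional law of the pair on $[s+t^{1/4},s+t]$ is within $C_qt^{-c}$ of $\PP_*\otimes\PP_*$. The lemma follows from \eqref{e:CS} and \eqref{e:mom}.
\end{proof}

It remains to rule out that the field keeps the two particles together.

\begin{lemma}\label{l:sep}
Start both particles from the same point. There is $\zeta\in(0,1/20)$ such that the following holds for large $T$. In any $1$-separated subset of $[0,T]$, at most $T^{9/10}$ times $s$ satisfy $\PP(|D(s)|\le T^\zeta)\ge T^{-\zeta}$.
\end{lemma}

\begin{proof}
Consider a Brownian motion with variance $2(\KK^2)_{11}>0$, started at $0$. With probability at least $c/\lambda$ it stays above $-1/3$ up to time $\lambda^2$ and ends above $2\lambda$. Fix $\lambda\ge2$ so large that this probability exceeds $2\lambda^{-3/2}$.

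We claim that for every $N\ge2$ there is $r_0(N)$ with the following property, uniformly in the initial positions. Let $r\ge r_0(N)$, and let $G\in\G_s$ satisfy $G\subset\{D(s)\ge r\}$ and $\PP(G)\ge r^{-N}$. Then
\begin{equation}\label{e:escape}
\PP\bigl(D\ge r/2\text{ on }[s,s+\lambda^2r^2],\ \ D(s+\lambda^2r^2)\ge\lambda r\bigm|G\bigr)\ge\lambda^{-3/2}\;.
\end{equation}

To see this, use the martingale $M_1-M_1'$ of Section~\ref{s:ann}, formed from the first coordinates, with blocks of length $B$ of order $r^{1/(2k)}$. From the first block that begins with $D<r/4$ onwards, replace its increments by independent Gaussian ones of variance $2B(\KK^2)_{11}$. The $L^4$ norm under $\PP(\cdot|G)$ is at most $r^{N/q}$ times the $L^q$ norm under $\PP$. For large $q$ this loss is absorbed by the powers gained in \eqref{e:mom}, \eqref{e:mart}, \eqref{e:cov} and Lemma~\ref{l:cross}. Lemma~\ref{l:lind} therefore shows that, under $\PP(\cdot|G)$, the modified martingale rescaled by $r$ converges to the Brownian motion above, uniformly in $s$ and $G$. Suppose it stays above $-r/3$ and the error in \eqref{e:mart} is below $r/12$ for each particle. Then the replacement never takes place and $D\ge r/2$ throughout. This proves \eqref{e:escape}.

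Since $N\ge2$, the estimate can be iterated with $r,\lambda r,\lambda^2r,\dots$. The first $j$ steps take a time of order $\lambda^{2j}r^2$ and all succeed with conditional probability at least $\lambda^{-3j/2}$.

We use this twice. Let $r_1=\lambda^jr_0(2)$, with $j$ minimal such that $r_1\ge4T^\zeta$. Consider a pair started at rest in a fresh field with $D\ge r_0(2)$. At a deterministic time $\ell$ of order $r_1^2$ it satisfies $D\ge r_1$ with probability at least $r_1^{-3/2}$.

Now let $s$ be one of the times to be counted. By symmetry, $G_s=\{0\le D(s)\le T^\zeta\}$ has probability at least $1/r_1$. In Proposition~\ref{p:fresh}, let $\tilde z$ put both particles at rest and increase $x_1$ by $r_0(2)$. The event $G_s'=G_s\cap\{D(s+\ell)\ge r_1\}$ then has $Q(G_s')\ge r_1^{-5/2}$. By \eqref{e:holder}, $\PP(G_s')\ge r_1^{-3\gamma}$ for large $T$, where $\gamma$ does not depend on $\zeta$.

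We can therefore iterate \eqref{e:escape} under $\PP$, starting from $G_s'$, with $N=3\gamma$. The event
\[
G_s''=G_s\cap\{D\ge2T^\zeta\text{ on }[s+\ell,s+T]\}
\]
has probability at least $r_1^{-3\gamma}T^{-3/4}$, which exceeds $T^{-4/5}$ if $\zeta$ is small. Two such events are disjoint if their times differ by more than $\ell$, so at most $\ell+1$ of them occur at once. The number of times $s$ is thus at most $(\ell+1)T^{4/5}\le T^{9/10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:que}]
Start both particles from the given initial condition. Let $T=\eps^{-2}$, and choose the block length $B$ of order $T^{\zeta/(2k)}$. We apply Lemma~\ref{l:lind} to the pair $\eps(M,M')(T\,\cdot)$, with $\Sigma=\KK^2\oplus\KK^2$.

The diagonal parts of the conditional covariances are given by \eqref{e:mom} and \eqref{e:cov}. On blocks that begin with $|D|>T^\zeta$, the off-diagonal parts are bounded by Lemma~\ref{l:cross}. By Lemma~\ref{l:sep} and the Cauchy--Schwarz inequality, the other blocks contribute at most $C(T^{-\zeta/2}+BT^{-1/10})$ to $\varrho$. Hence $\varrho\le CT^{-c}$.

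Let $f$ be bounded and Lipschitz. Using \eqref{e:mart}, we conclude that
\[
\E f(x^\eps)f(x'^\eps)=\mu(f)^2+O(\eps^c)\;,\qquad\E f(x^\eps)=\mu(f)+O(\eps^c)\;.
\]
The particles are independent given $u$, so
\[
\E\bigl|\E[f(x^\eps)\,|\,u]-\mu(f)\bigr|^2\le C_f\,\eps^c\;.
\]
This is summable along $\eps_j=j^{-2/c}$. Applying it to a countable convergence determining family of functions $f$, we obtain weak convergence along $\eps_j$ for almost every $u$. For $\eps_j\le\eps\le\eps_{j-1}$ we have $x^\eps(t)=(\eps/\eps_j)\,x^{\eps_j}(t\eps_j^2/\eps^2)$. Since $\eps_{j-1}/\eps_j\to1$, the whole family converges.
\end{proof}

\section{Conclusions}\label{s:concl}

For Gaussian drifts, the question raised in \cite{HP} has an answer in terms of the covariance alone. Any integrable power of time gives a stationary Lagrangian state, Taylor's formula for the effective diffusivity, and an invariance principle. The power $1$ does not suffice.

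Several questions remain. Our exponent $\alpha$ is not explicit, and we have not reached the endpoint condition $\int\sup_x|R(x,t)|\,dt<\infty$. Molecular noise is used in an essential way, since it is what makes $A_s\ge1$, so the case $\sigma=0$ needs another idea. Finally, fast decay in space should compensate for slower decay in time. Exploiting it would require bounds on $\Gamma_s$ along typical paths, whereas ours hold along all paths.

\begin{thebibliography}{ABBT24}
\small

\bibitem[ABBT24]{ABBT}
\textsc{J.~Allasia, R.~Baldasso, O.~Blondel}, and \textsc{A.~Teixeira}.
Random Markov property for random walks in random environments. arXiv:2409.12515.

\bibitem[ABF16]{ABF}
\textsc{L.~Avena, O.~Blondel}, and \textsc{A.~Faggionato}.
Analysis of random walks in dynamic random environments via $L^2$-perturbations. arXiv:1602.06322.

\bibitem[BHT18]{BHT}
\textsc{O.~Blondel, M.~R. Hil\'ario}, and \textsc{A.~Teixeira}.
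Random walks on dynamical random environments with non-uniform mixing. arXiv:1805.09750.

\bibitem[BK09]{BK}
\textsc{J.~Bricmont} and \textsc{A.~Kupiainen}.
Random walks in space time mixing environments. \emph{J. Stat. Phys.} \textbf{134}, (2009), 979--1004.

\bibitem[BS02]{BS}
\textsc{E.~Bolthausen} and \textsc{A.-S. Sznitman}.
On the static and dynamic points of view for certain random walks in random environment. \emph{Methods Appl. Anal.} \textbf{9}, (2002), 345--375.

\bibitem[BV23]{BV}
\textsc{S.~A. Bethuelsen} and \textsc{F.~V\"ollering}.
Limit laws for random walks in a dynamic path-cone mixing random environment. arXiv:2303.06756.

\bibitem[CT73]{CT}
\textsc{J.~M. Combes} and \textsc{L.~Thomas}.
Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} \textbf{34}, (1973), 251--270.

\bibitem[CX97]{CX}
\textsc{R.~Carmona} and \textsc{L.~Xu}.
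Homogenization for time-dependent two-dimensional incompressible Gaussian flows. \emph{Ann. Appl. Probab.} \textbf{7}, (1997), 265--279.

\bibitem[Hai05]{Hai}
\textsc{M.~Hairer}.
Ergodicity of stochastic differential equations driven by fractional Brownian motion. \emph{Ann. Probab.} \textbf{33}, (2005), 703--758.

\bibitem[HP04]{HP}
\textsc{M.~Hairer} and \textsc{G.~A. Pavliotis}.
Periodic homogenization for hypoelliptic diffusions. \emph{J. Stat. Phys.} \textbf{117}, (2004), 261--279.

\bibitem[KK02]{KK}
\textsc{T.~Komorowski} and \textsc{G.~Krupa}.
On the existence of invariant measure for Lagrangian velocity in compressible environments. \emph{J. Stat. Phys.} \textbf{106}, (2002), 635--651.

\bibitem[KLO12]{KLO}
\textsc{T.~Komorowski, C.~Landim}, and \textsc{S.~Olla}.
\emph{Fluctuations in Markov Processes}. Springer, 2012.

\bibitem[KO01]{KO}
\textsc{T.~Komorowski} and \textsc{S.~Olla}.
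On homogenization of time-dependent random flows. \emph{Probab. Theory Related Fields} \textbf{121}, (2001), 98--116.

\bibitem[KPS10]{KPS}
\textsc{T.~Komorowski, S.~Peszat}, and \textsc{T.~Szarek}.
On ergodicity of some Markov processes. \emph{Ann. Probab.} \textbf{38}, (2010), 1401--1443.

\bibitem[Leo61]{Leo}
\textsc{V.~P. Leonov}.
On the dispersion of time-dependent means of a stationary stochastic process. \emph{Theory Probab. Appl.} \textbf{6}, (1961), 87--93.

\bibitem[LOY98]{LOY}
\textsc{C.~Landim, S.~Olla}, and \textsc{H.~T. Yau}.
Convection-diffusion equation with space-time ergodic random flow. \emph{Probab. Theory Related Fields} \textbf{112}, (1998), 203--220.

\bibitem[LS01]{LS}
\textsc{R.~S. Liptser} and \textsc{A.~N. Shiryaev}.
\emph{Statistics of Random Processes I, II}. Springer, second ed., 2001.

\bibitem[PSZ07]{PSZ}
\textsc{G.~A. Pavliotis, A.~M. Stuart}, and \textsc{K.~C. Zygalakis}.
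Homogenization for inertial particles in a random flow. \emph{Commun. Math. Sci.} \textbf{5}, (2007), 507--531.

\bibitem[PUW07]{PUW}
\textsc{M.~Peligrad, S.~Utev}, and \textsc{W.~B. Wu}.
A maximal $L_p$-inequality for stationary sequences and its applications. \emph{Proc. Amer. Math. Soc.} \textbf{135}, (2007), 541--550.

\bibitem[PV85]{PV}
\textsc{G.~Papanicolaou} and \textsc{S.~R.~S. Varadhan}.
Ornstein--Uhlenbeck process in a random potential. \emph{Comm. Pure Appl. Math.} \textbf{38}, (1985), 819--834.

\bibitem[RV13]{RV}
\textsc{F.~Redig} and \textsc{F.~V\"ollering}.
Random walks in dynamic random environments: a transference principle. \emph{Ann. Probab.} \textbf{41}, (2013), 3157--3180.

\bibitem[Tay22]{Tay}
\textsc{G.~I. Taylor}.
Diffusion by continuous movements. \emph{Proc. London Math. Soc. (2)} \textbf{20}, (1922), 196--212.

\end{thebibliography}
\end{document}
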